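\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\hP}{\widehat\Pi}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\enorm}[1]{|\hspace*{-.5mm}|\hspace*{-.5mm}|#1|\hspace*{-.5mm}|\hspace*{-.5mm}|}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

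\begin{document}

\title[]{Step-size independent a priori analysis of one-step least-squares regression schemes for backward SDEs and optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-step least-squares Monte Carlo scheme for backward stochastic differential equations. Its known error bounds multiply the projection error by the number $N$ of time steps, and they contain a statistical term that forces the sample size to grow with the accuracy. We show that both can be avoided. For uniformly elliptic diffusions, the error is bounded, uniformly in $N$, by the time discretization error plus a best approximation error in a first-order norm. With $K$ basis functions and optimally weighted independent samples, this takes about $K\sqrt N$ samples per step for plain least squares, and $K$ samples up to logarithms after a bias correction. The factor $\sqrt N$ is sharp for general Markov chains. The analysis extends to obstacle problems and gives a bound for the Tsitsiklis--Van Roy recursion that does not grow with the number of exercise dates.
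\end{abstract}
\maketitle

\section{Introduction}

We consider regression Monte Carlo methods for the semilinear problem
\begin{subequations}\label{eq:model}
\begin{alignat}{2}
 \partial_tu+\LL u+f(t,x,u,\sigma^\top\nabla u)&=0&\quad&\text{in }(0,T)\times\R^d,\\
 u(T,\cdot)&=g&\quad&\text{in }\R^d,
\end{alignat}
\end{subequations}
where $\LL u=b\cdot\nabla u+\frac12\sigma\sigma^\top:\nabla^2u$. Along the diffusion generated by $\LL$, the pair $(Y,Z)=(u,\sigma^\top\nabla u)$ solves a backward stochastic differential equation (BSDE). Let $X_0,\dots,X_N$ be the Euler chain with step $h=T/N$ and Brownian increments $\sqrt h\,\xi_i$. The one-step scheme of Gobet, Lemor and Warin~\cite{GLW} computes $(y_i,z_i)$, backwards in time, by a least-squares fit of
\[
 y_i(X_i)+\sqrt h\,z_i(X_i)\cdot\xi_i\quad\text{to}\quad y_{i+1}(X_{i+1})+hf(t_i,X_i,y_i,z_i),
\]
using $K$ basis functions and $M$ samples. The deep backward scheme of~\cite{HPW} is based on the same functional. The Tsitsiklis--Van Roy recursion for American options~\cite{TvR} is the variant with an obstacle and without $z_i$.

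The available analysis of these methods degenerates as $h\to0$. Let $E_Y$ and $E_Z$ denote the largest squared $L^2$ best approximation errors of $Y$ and $Z$ over the time grid. Even for exact projections, the squared error bound in~\cite[Theorem~2]{GLW} sums the projection errors of $Y$, which gives $NE_Y+E_Z$. The bound in~\cite{TvR} has the same factor $N$, and related factors occur in~\cite{LGW,GL,HPW,GPW}. This accumulation is a main motivation for the forward and multi-step schemes of~\cite{BD,GT,GPW}. Bender and Meyer~\cite[Theorem~4.1]{BM} analyse a family of schemes that interpolates between the two approaches, with independent samples at each step and separate regressions for $Y$ and $Z$. Up to logarithms and the time discretization error, the two extreme cases of their bound read
\[
 NE_Y+E_Z+N^2K/M\quad\text{(one-step)},\qquad E_Y+E_Z+NK/M\quad\text{(multi-step)}.
\]
Malliavin weights reduce the last term to $K/M$~\cite{GTM}. A squared error of order $h$ then still requires $M\gtrsim NK$. The variance can be reduced by control variates~\cite{GLab}, or by bases whose conditional expectations are known in closed form~\cite{BS}. It has also been observed that the joint functional above almost vanishes at the solution~\cite{HPW,RSN}. To our knowledge, however, it has remained open whether projection errors really accumulate in the one-step scheme, and whether its sample size has to grow with the accuracy.

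We answer both questions in the negative for continuous regression spaces, the second one after a bias correction. Theorem~\ref{thm:pde} gives
\begin{equation}\label{eq:intro}
 \text{error}^2\ \lesssim\ h+\inf_v\enorm{u-v}^2+E_Z .
\end{equation}
The norm $\enorm\cdot$ involves only first derivatives, and the constant is independent of $N$, $K$ and $M$. There is no separate statistical term. With optimally weighted samples, \eqref{eq:intro} holds for plain least squares if $M\gtrsim K(\sqrt N+\log (KN))$. After $O(\log N)$ residual corrections per step, batches of size $M\simeq K\log(KN)$ suffice. For smooth solutions we obtain the squared error $O(h)$ with the same basis size as the multi-step scheme, but with about $K$ samples per step instead of the $N^2K$ used in~\cite{BM}.

The proof is an energy argument of the kind used for parabolic Galerkin methods~\cite{Thomee}. As in the analysis of least-squares finite element time stepping in~\cite{FK}, the normal equations are tested with the scalar component alone, and the flux is estimated afterwards. The energy identity dissipates the increment of the error along the chain. This one quantity absorbs the backward martingale part of the consistency error, the dependence of $f$ on $z$, and the sampling noise. To exploit it, we prove a version of the Lyons--Zheng decomposition~\cite{LZ} for the Euler chain. Obstacles are treated in the manner of Falk~\cite{Falk}. Galerkin-type bounds that are uniform in the step size were obtained for discounted policy evaluation by Mou and Zhu~\cite{MZ}, and for a Sobolev-proximal fitted $q$-learning algorithm by Mou~\cite{Mou}.

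We assume throughout that the regression spaces are linear and that fresh samples are drawn at each step, as in~\cite{GT,BM}. We do not treat neural networks or the reuse of a single set of paths.

\subsection{Outline}
Section~\ref{sec:scheme} defines the scheme, analyses the empirical projections, and establishes the forward--backward decomposition. Stability, quasi-optimality and~\eqref{eq:intro} are proved in Section~\ref{sec:apriori}. Section~\ref{sec:obstacle} deals with optimal stopping. Section~\ref{sec:example} shows that the factor $\sqrt N$ for plain least squares cannot be improved in general.

\section{Least-squares regression schemes}\label{sec:scheme}

\subsection{Notation}
Let $h=T/N\le1$ and $t_i=ih$. Unless Euler chains are specified, $(X_i)_{i=0}^N$ is any Markov chain, and $\xi_i\in\R^q$ are random vectors with
\[
 \E[\xi_i\mid X_i]=0,\qquad \E[\xi_i\xi_i^\top\mid X_i]=I .
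\]
We write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\mathbb P)$, and $\norm\cdot_4$ for the $L^4$ norm. A function with index $i$ is evaluated at $X_i$ unless another argument is shown. Sums over $i$ run from $0$ to $N-1$. Constants hidden in $\lesssim$ never depend on $N$, on the regression spaces, or on the sample size.

Let $V_i\subseteq L^2(X_i)$ and $W_i\subseteq L^2(X_i)^q$ be closed subspaces, and set
\[
 H_i:=\{\varphi+\psi\cdot\xi_i:\ \varphi\in V_i,\ \psi\in W_i\}.
\]
The two summands are orthogonal, and $\norm{\varphi+\psi\cdot\xi_i}^2=\norm\varphi^2+\norm\psi^2$. The orthogonal projection onto $H_i$ is denoted by $\Pi_i$.

\subsection{The one-step scheme}
The data are a terminal value $g\in L^2(X_N)$, drivers $f_i$ with $f_i(\cdot,0,0)\in L^2(X_i)$ and
\[
 |f_i(x,y,z)-f_i(x,y',z')|^2\le L^2(|y-y'|^2+|z-z'|^2),
\]
and obstacles $\ell_i$ with values in $[-\infty,\infty)$ and $\ell_i^+\in L^2(X_i)$. Problem~\eqref{eq:model} corresponds to $\ell_i=-\infty$.

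Let $\hP_0,\dots,\hP_{N-1}$ be independent random linear operators, where $\hP_i$ maps square integrable functions of $(X_i,\xi_i,X_{i+1})$ into $H_i$. The expectation with respect to their law is denoted by $\EE$. We call them \emph{admissible} if there are $\alpha,\beta\ge0$ such that the following holds.
\begin{itemize}
\item[(A1)] $\hP_i$ is the identity on $H_i$.
\item[(A2)] $\EE\norm{\hP_iR}^2\le\alpha\norm R^2$ and $\norm{\EE\hP_iR}\le\beta\norm R$ for every fixed $R\perp H_i$.
\item[(A3)] Almost surely, $\norm{\hP_iF}^2\le4(\norm\varphi^2+\norm\psi^2)$ whenever $F^2\le\varphi^2+|\psi|^2$ with $(\varphi,\psi)\in V_i\times W_i$.
\end{itemize}
Variance and bias will enter only through
\[
 \eps:=\alpha+\beta^2/h .
\]
The exact projections $\hP_i=\Pi_i$ are admissible with $\eps=0$.

The scheme starts from $y_N=g$. For $i=N-1,\dots,0$ it determines $(\tilde y_i,z_i)\in V_i\times W_i$ and $y_i$ by
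\begin{equation}\label{eq:scheme}
 \tilde y_i+\sqrt h\,z_i\cdot\xi_i=\hP_i\big(y_{i+1}+hf_i(\tilde y_i,z_i)\big),\qquad y_i=\max\{\tilde y_i,\ell_i\}.
\end{equation}
By (A3), the right-hand side of the first equation defines a map on $H_i$ with Lipschitz constant $2L\sqrt h$. Hence \eqref{eq:scheme} is uniquely solvable if $4L^2h<1$. Its solution is the limit of the Picard iterations used in~\cite{GLW}.

\subsection{Empirical projections}\label{sec:sampling}
Suppose that $\dim V_i+\dim W_i\le K$. Let $(\varphi_a)$ and $(\psi_a)$ be orthonormal bases of $V_i$ and $W_i$. The vector $\Phi$ with entries $\varphi_a$ and $\psi_a\cdot\xi_i$ is then an orthonormal basis of $H_i$. Set
\[
 \mathcal K_i:=|\Phi|^2+\sum_a|\psi_a|^2,\qquad\text{so that}\quad\E\mathcal K_i\le2K .
\]
Choose a weight $\omega_i=\omega_i(X_i,\xi_i)>0$ with $\E[1/\omega_i]=1$. Samples of $(X_i,\xi_i,X_{i+1})$ are drawn from the law with density $1/\omega_i$ with respect to $\mathbb P$. Ordinary sampling is the case $\omega_i=1$.

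At each step we draw batches $j=0,\dots,J$ of $M$ samples, all independent. Let $\langle\cdot\rangle_j$ be the average over batch $j$. For a target $S$ put $\bG_j=\langle\omega_i\Phi\Phi^\top\rangle_j$ and $\bb_j(S)=\langle\omega_i\Phi S\rangle_j$, and define
\begin{equation}\label{eq:rule}
 \bs_0=\bG_0^{-1}\bb_0(S),\qquad \bs_j=\bs_{j-1}+\bG_0^{-1}\big(\bb_j(S)-\bG_j\bs_{j-1}\big),\qquad \hP_iS:=\bs_J\cdot\Phi .
\end{equation}
For $J=0$ this is plain (weighted) least squares. The operator $\hP_i$ does not depend on the choice of basis, so orthonormality is needed only in the analysis. The corrections are preconditioned stochastic gradient steps, cf.~\cite{YCRM}. They serve to reduce the bias of random-design least squares; see~\cite{DWH} for another way to remove it.

\begin{proposition}\label{prop:sampling}
Let $\delta\in(0,\frac12]$, $\delta':=\delta/(N(J+1))$, $\kappa\ge1$ and $\nu:=\kappa/M$. Suppose that
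\begin{equation}\label{eq:sample}
 M\ge600\,\kappa\log(8K/\delta'),\qquad \tau:=\max_i\E\big[\mathcal K_i\mathbf 1_{\{\omega_i\mathcal K_i>\kappa\}}\big]\le\tfrac12\delta'\nu .
\end{equation}
Then there is an event $\Omega$ of probability at least $1-\delta$ such that, conditionally on $\Omega$, the operators~\eqref{eq:rule} are admissible. With a constant $C_T$ depending only on $T$,
\[
 \eps\le C_T(\nu+N\nu^2)\quad\text{if }J=0,\qquad\qquad \eps\le C_T\,\nu\quad\text{if }9^J\ge N .
\]
\end{proposition}

\begin{proof}
We drop the index $i$ and write $\EE_0$ for the unconditioned expectation over the samples. A tilde means that samples with $\omega\mathcal K>\kappa$ contribute zero.

\step1 Let $\mathbf A$ be the block diagonal matrix with blocks $\omega\Phi\Phi^\top$ and $\omega(\psi_a\cdot\psi_{a'})_{a,a'}$. It is positive semidefinite, has size at most $2K$, trace $\omega\mathcal K$ and mean $I$. Therefore
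\[
 0\le\tilde{\mathbf A}\le\kappa I,\qquad\EE_0\tilde{\mathbf A}^2\le\kappa I,\qquad|\EE_0\tilde{\mathbf A}-I|\le\tau\le\tfrac1{16},
\]
where $|\cdot|$ is the spectral norm. Call batch $j$ \emph{good} if all its samples satisfy $\omega\mathcal K\le\kappa$ and $|\langle\mathbf A\rangle_j-I|\le\frac18$.

We use the matrix Bernstein inequality~\cite[Theorem~1.4]{Tropp}. A sum of independent centred symmetric $n\times n$ matrices of norm at most $\kappa$, whose second moments add up to a matrix of norm at most $M\kappa$, has norm at least $t$ with probability at most $2n\exp(-t^2/(2M\kappa+2\kappa t/3))$. With $t=M/16$ and Markov's inequality, a batch fails to be good with probability at most
\begin{equation}\label{eq:fail}
 4Ke^{-M/(600\kappa)}+M\tau/\kappa\le\delta' .
\end{equation}
Let $\Omega$ be the event that all batches at all steps are good. It has probability at least $1-\delta$, and the batches remain independent conditionally on $\Omega$.

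\step2 On $\Omega$ we have $|\bG_0^{-1}|\le\frac87$ and $|I-\bG_0^{-1}\bG_j|\le\frac13$. Hence
\begin{equation}\label{eq:sJ}
 |\bs_J|\le\tfrac87\sum_{j=0}^J3^{j-J}|\bb_j(S)| .
\end{equation}
If $S=\mathbf t\cdot\Phi$, then $\bs_j=\mathbf t$ for all $j$, which is (A1). For $F$ as in (A3), the Cauchy--Schwarz inequality gives
\[
 |\bb_j(F)|^2\le|\bG_j|\,\langle\omega F^2\rangle_j\le(\tfrac98)^2(\norm\varphi^2+\norm\psi^2).
\]
Since $\frac87\cdot\frac32\cdot\frac98<2$, property (A3) follows from~\eqref{eq:sJ}.

\step3 Let $R\perp H$ with $\norm R=1$, and write $\bb_j=\bb_j(R)$. Since $\EE_0\bb_j=0$, we have $|\EE_0\tilde\bb_j|\le\sqrt\tau$ and $\EE_0|\tilde\bb_j|^2\le\tau+\nu\le2\nu$. On a good batch $\bb_j=\tilde\bb_j$, and a batch is good with probability at least $1-\delta'\ge\frac12$. Thus
\[
 \EE|\bb_j|^2\le4\nu,\qquad|\EE\bb_j|\le2\big(\sqrt\tau+\sqrt{2\nu\delta'}\big)\le5\sqrt{\delta'\nu}.
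\]
By~\eqref{eq:sJ} we may take $\alpha=16\nu$.

\step4 We bound the bias. Let $J=0$. Then $\bs_0=\bb_0+(I-\bG_0)\bs_0$. For a unit vector $\mathbf t$ we have $\EE_0|(I-\tilde\bG_0)\mathbf t|^2\le\tau^2+\nu\le2\nu$, and hence $\EE|(I-\bG_0)\mathbf t|^2\le4\nu$. Together with $\EE|\bs_0|^2\le(\frac{16}7)^2\nu$ this gives
\[
 |\EE\bs_0|\le5\nu+5\sqrt{\delta'\nu}.
\]
For $J\ge1$, the conditional means $\bar\bs_j$ of $\bs_j$ given batch $0$ satisfy
\[
 \bar\bs_j=(I-\bG_0^{-1}\EE\bG_j)\bar\bs_{j-1}+\bG_0^{-1}\EE\bb_j,\qquad j\ge1 .
\]
Since $|\EE\bG_j-I|\le\frac18$, the matrix in brackets has norm at most $\frac13$. Consequently,
\[
 |\EE\bs_J|\le3^{1-J}\sqrt\nu+10\sqrt{\delta'\nu}.
\]
We take these bounds as $\beta$ and use $N\delta'\le1$ to conclude.
\end{proof}

From now on, $\EE$ includes the conditioning on $\Omega$ whenever the operators~\eqref{eq:rule} are used. Our results require $\eps\le\frac18$. Under~\eqref{eq:sample}, this holds in each of the two cases
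\begin{equation}\label{eq:cases}
 J=0\ \text{ and }\ M\ge16C_T'\kappa\sqrt N,\qquad\text{or}\qquad 9^J\ge N\ \text{ and }\ M\ge8C_T'\kappa,
\end{equation}
where $C_T':=\max\{1,C_T\}$.

\begin{remark}\label{rem:kappa}
If $1\in V_i$, the weight $\omega_i=\E[\mathcal K_i]/\mathcal K_i$, modelled on~\cite{CM}, gives $\kappa=2K$ and $\tau=0$. To use it one must be able to sample from the tilted law, for instance because $X_i$ is Gaussian. For ordinary sampling, Gaussian $\xi_i$, and $\sum_a\varphi_a^2+\sum_a|\psi_a|^2\le\kappa_0$, we have $\mathcal K_i\le\kappa_0(1+|\xi_i|^2)$. The condition on $\tau$ then holds with $\kappa=C_q\kappa_0\log(M/\delta')$.
\end{remark}

\subsection{A forward--backward norm}
A \emph{splitting} of a sequence $r=(r_i)_{i<N}$ in $L^2(\mathbb P)$ is a representation
\[
 r_i=a_i+m_i+n_i,\qquad\E[m_i\mid X_i]=0,\qquad\E[n_i\mid X_{i+1}]=0,
\]
with square integrable terms. We call $m_i$ a forward and $n_i$ a backward increment. Taking the infimum over all splittings, we define the norm
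\[
 [r]^2:=\inf\Big\{\Big(\sum_i\norm{a_i}\Big)^2+\sum_i\big(\norm{m_i}^2+\norm{n_i}^2\big)\Big\}.
\]
For functions $\rho_0,\dots,\rho_N$ we write $(\Delta\rho)_i:=\rho_{i+1}(X_{i+1})-\rho_i(X_i)$. The backward increments are what allows us to bound $[\Delta\rho]$ without second derivatives of $\rho$.

\subsection{Euler chains and integration by parts}\label{sec:euler}
Let $B$ be a Brownian motion in $\R^d$, let $q=d$, and set $\xi_i=(B_{t_{i+1}}-B_{t_i})/\sqrt h$. We make the following assumptions.
\begin{itemize}
\item[(D)] The functions $b$ and $\sigma$ are bounded, uniformly $\frac12$-H\"older continuous in $t$, and have bounded continuous $x$-derivatives of order one and two. The matrix $\sigma$ has a bounded inverse. The initial value $X_0$ is independent of $B$ and has all exponential moments. It may be deterministic.
\end{itemize}
The Euler chain and its interpolation are given by
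\[
 \bar X_t=X_i+b(t_i,X_i)(t-t_i)+\sigma(t_i,X_i)(B_t-B_{t_i}),\quad t_i\le t\le t_{i+1},\qquad X_{i+1}=\bar X_{t_{i+1}}.
\]
Exponential moments of $\bar X_t$ are bounded uniformly in $t$ and $N$. In this setting, constants may also depend on $d$, $T$ and the bounds in (D). The next lemma is a discrete form of the Malliavin integration by parts formula; we include a proof.

\begin{lemma}\label{lem:score}
Assume \textup{(D)}. For $1\le i\le N$ there is a random vector $\cS_i$, determined by $X_0,\xi_0,\dots,\xi_{i-1}$, such that $\norm{\cS_i}_4\lesssim t_i^{-1/2}$ and
\[
 \E[\nabla\phi(X_i)]=\E[\phi(X_i)\cS_i]
\]
for all $\phi\in C^1(\R^d)$ for which $\phi$ and $\nabla\phi$ grow at most exponentially.
\end{lemma}

\begin{proof}
We construct $U_i=t_i\cS_i$ with $t_i\E[\nabla\phi(X_i)]=\E[\phi(X_i)U_i]$ by induction, starting from $U_0=0$. Freeze the coefficients at time $t_i$ and put
\[
 \Psi(x,\xi)=x+hb(x)+\sqrt h\,\sigma(x)\xi,\qquad\Sigma=D_x(\sigma\xi),\qquad E=Db-\Sigma^2-\sqrt h\,Db\,\Sigma .
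\]
Then $D_x\Psi\,(I-\sqrt h\Sigma)=I+hE$. For a coordinate vector $\be$ let $c:=\sigma^{-1}(\be-t_iE\be)$. Since $\nabla_\xi(\phi\circ\Psi)=\sqrt h\,\sigma^\top\nabla\phi(\Psi)$, we get
\[
 t_{i+1}\nabla\phi(\Psi)\cdot\be=t_i\nabla_x(\phi\circ\Psi)\cdot(I-\sqrt h\Sigma)\be+\sqrt h\,\nabla_\xi(\phi\circ\Psi)\cdot c .
\]
Evaluate at $(X_i,\xi_i)$ and take expectations. Use the induction hypothesis for fixed $\xi_i$ in the first term, and Gaussian integration by parts in the second. This gives the desired identity at $i+1$ with
\[
 (U_{i+1}-U_i)\cdot\be=\sqrt h\,\big(-U_i\cdot\Sigma\be+t_i\dv_x(\Sigma\be)+\xi_i\cdot c-\dv_\xi c\big).
\]
The right-hand side is a martingale increment bounded by $C\sqrt h(1+|U_i|)(1+|\xi_i|^3)$. Burkholder's inequality yields $\norm{U_i}_4^2\lesssim h\sum_{j<i}(1+\norm{U_j}_4^2)$. Gronwall's lemma gives $\norm{U_i}_4^2\lesssim t_i$.
\end{proof}

Let $\mathcal X$ be the set of sequences $\rho=(\rho_0,\dots,\rho_N)$ of locally Lipschitz functions on $\R^d$ whose gradients grow at most exponentially. For $\rho\in\mathcal X$ set
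\[
 \enorm\rho:=\max_{i\le N}\norm{\rho_i(X_i)}+\max_{i<N}\sup_{t_i<t\le t_{i+1}}\norm{\nabla\rho_i(\bar X_t)}_4+\sum_i\norm{(\rho_{i+1}-\rho_i)(X_{i+1})} .
\]
If $\rho_i=\rho(t_i,\cdot)$ for a locally Lipschitz function $\rho(t,x)$, then, uniformly in $N$,
\begin{equation}\label{eq:lip}
 \enorm\rho\lesssim\operatorname*{ess\,sup}_{t,x}\,e^{-|x|}\big(|\rho|+|\nabla\rho|+|\partial_t\rho|\big).
\end{equation}

\begin{theorem}\label{thm:LZ}
Assume \textup{(D)}. Then $[\Delta\rho]\lesssim\enorm\rho$ for all $\rho\in\mathcal X$.
\end{theorem}

\begin{proof}
We assign $(\rho_{i+1}-\rho_i)(X_{i+1})$ to $a_i$. It remains to split $\phi(X_{i+1})-\phi(X_i)$ for $\phi=\rho_i$. Write $\Gamma:=\enorm\rho$. The bounds below use $\norm{\nabla\phi(\bar X_{t_i+s})}_4$ only through integrals over $s$ and through its value at $s=h$. Since $\bar X_{t_i+s}$ has a density for $s>0$, mollification and dominated convergence allow us to assume that $\phi$ is smooth, with derivatives of at most exponential growth.

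Freeze the coefficients at $t_i$ and put
\[
 A=\sigma\sigma^\top,\qquad x_s=x+b(x)s+\sigma(x)B_s,\qquad\gamma_s(x)=(\E|\nabla\phi(x_s)|^2)^{1/2}.
\]
Then $\norm{\gamma_s(X_i)}_4\le\Gamma$ for $0<s\le h$.

\step1 By It\^o's formula,
\[
 D(x):=\E\phi(x_h)-\phi(x)=\int_0^h\E\big[b(x)\cdot\nabla\phi(x_s)+\tfrac12A(x):\nabla^2\phi(x_s)\big]\,ds .
\]
The variable $\phi(X_{i+1})-\phi(X_i)-D(X_i)$ is a forward increment. By the Gaussian Poincar\'e inequality, its norm is $\lesssim\sqrt h\,\Gamma$. Gaussian integration by parts and the bound on $\sigma^{-1}$ show that
\begin{equation}\label{eq:gauss}
 |\E\nabla^2\phi(x_s)|\lesssim s^{-1/2}\gamma_s(x),\qquad|\E[\nabla^2\phi(x_s)B_s^m]|\lesssim\gamma_s(x)
\end{equation}
for each component $B^m$ of $B$. In particular, $\norm{D(X_i)}\lesssim\sqrt h\,\Gamma$. For $i=0$ we assign $D(X_0)$ to $a_0$. Let $i\ge1$ in Steps 2 and 3.

\step2 We write $D$ in divergence form. Let $F(x):=\frac12\int_0^hA(x)\E\nabla\phi(x_s)\,ds$. With summation over repeated indices,
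\[
 \partial_j\E[\partial_k\phi(x_s)]=\E\big[\partial_{kl}\phi(x_s)\big(\delta_{lj}+s\,\partial_jb_l+\partial_j\sigma_{lm}B^m_s\big)\big].
\]
The term with $\delta_{lj}$ reproduces the second-order part of $D$, and the other terms are bounded by~\eqref{eq:gauss}. Thus $D=\dv F+G$ with $|F|+|G|\lesssim\int_0^h\gamma_s\,ds$. Evaluating at $X_i$, we obtain
\[
 \norm F_4+\norm G_4\lesssim h\Gamma,\qquad\norm{\dv F}\lesssim\sqrt h\,\Gamma .
\]

\step3 Let $\pi(x,\cdot)$ be the Gaussian density of $x_h$, and let $\Xi:=\nabla_x\log\pi(X_i,X_{i+1})$. Its components are
\[
 \Xi_j=h^{-1/2}\xi_i\cdot\sigma^{-1}(\be_j+h\partial_jb)+\tfrac12\big(\xi_i\cdot\sigma^{-1}(\partial_jA)\sigma^{-\top}\xi_i-\operatorname{tr}(A^{-1}\partial_jA)\big).
\]
Hence $\E[\Xi\mid X_i]=0$ and $|\Xi|\lesssim h^{-1/2}(1+|\xi_i|^2)$. For $\psi\in C_c^\infty(\R^d)$ put $P\psi(x)=\E\psi(x_h)$, so that $\nabla P\psi(X_i)=\E[\psi(X_{i+1})\Xi\mid X_i]$. Lemma~\ref{lem:score} and the Markov property give
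\[
 \E[\psi(X_{i+1})\dv F]=\E[\dv(P\psi\,F)]-\E[F\cdot\nabla P\psi]=\E[\psi(X_{i+1})\,F\cdot(\cS_i-\Xi)] .
\]
Therefore $n_i:=\dv F-F\cdot\cS_i+F\cdot\Xi$ is a backward increment, and
\[
 D(X_i)=(G+F\cdot\cS_i)-F\cdot\Xi+n_i .
\]
The first term has norm $\lesssim h\,t_i^{-1/2}\Gamma$ and is assigned to $a_i$. The second is a forward increment of norm $\lesssim\sqrt h\,\Gamma$. Since $t_i\ge h$, also $\norm{n_i}\lesssim\sqrt h\,\Gamma$.

\step4 We have $\sum_{i\ge1}h\,t_i^{-1/2}\le2\sqrt T$ and $Nh=T$. Summing the bounds over $i$ completes the proof.
\end{proof}

\section{A priori analysis}\label{sec:apriori}

\subsection{Stability of the scheme}
A \emph{comparison triple} $(v,w,k)$ consists of $v_N\in L^2(X_N)$ and, for $i<N$, functions $v_i\in V_i$, $w_i\in W_i$ and $0\le k_i\in L^2(X_i)$, with $k_i=0$ where $\ell_i=-\infty$. Its residual and its obstacle defect are
\begin{align*}
 r_i&:=v_{i+1}-v_i+hf_i(v_i,w_i)-\sqrt h\,w_i\cdot\xi_i+k_i,\\
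 q_i&:=2\,\E[k_i(v_i-\ell_i)^+]+\norm{(\ell_i-v_i)^+}^2,
\end{align*}
where $0\cdot\infty=0$. Without an obstacle, $k_i=0$ and $q_i=0$. We measure the distance of the solution of~\eqref{eq:scheme} from any pair of sequences $(v,w)$ by
\[
 \err(v,w)^2:=\max_{i\le N}\EE\norm{y_i-v_i}^2+h\sum_i\EE\norm{z_i-w_i}^2 .
\]

\begin{theorem}\label{thm:stab}
There is $h_0>0$, depending only on $L$, with the following property. Let $h\le h_0$, and let the $\hP_i$ be admissible with $\eps\le\frac18$. Then, for every comparison triple and all $p_i\in L^2(\mathbb P)$ with $p_i\perp H_i$,
\[
 \err(v,w)^2\le C\Big(\norm{g-v_N}^2+[r-p]^2+\eps\sum_i\norm{p_i}^2+\sum_i\big(\norm{k_i}^2+q_i\big)\Big).
\]
The constant $C$ depends only on $L$ and $T$.
\end{theorem}

\begin{proof}
Assume that the right-hand side is finite, and fix a splitting $r_i-p_i=a_i+m_i+n_i$. Set
\[
 e_i=y_i-v_i,\qquad\theta_i=\tilde y_i-v_i,\qquad\zeta_i=z_i-w_i,
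\]
\[
 \varrho_i=\norm{a_i}^2+\norm{m_i}^2+\norm{n_i}^2+\norm{k_i}^2+\eps\norm{p_i}^2 .
\]
In Steps 1--5 we drop the index $i$ and write $e=e_{i+1}$. The function $e$ depends only on the operators $\hP_j$ with $j>i$. We keep these fixed and denote the expectation over $\hP_i$ by $\EE_i$.

\step1 We derive the error equation. Let $S:=e+r-k$ and decompose
\[
 S=\theta^*+\sqrt h\,\zeta^*\cdot\xi+R,\qquad\theta^*\in V,\quad\zeta^*\in W,\quad R\perp H .
\]
Put $\eta:=\hP R$ and $\widehat F:=\hP\big(f(\tilde y,z)-f(v,w)\big)$. By~\eqref{eq:scheme} and (A1),
\begin{equation}\label{eq:erreq}
 \theta+\sqrt h\,\zeta\cdot\xi=\hP S+h\widehat F=\theta^*+\sqrt h\,\zeta^*\cdot\xi+\eta+h\widehat F .
\end{equation}
With $\Theta:=h\norm\theta^2+h\norm\zeta^2$, property (A3) gives $h\norm{\widehat F}^2\le4L^2\Theta$.

\step2 Define the dissipation $D:=\norm{e-\theta^*}^2$. We have $(S-\theta^*,\theta^*)=0$. Moreover, $m$ and $p$ are orthogonal to $\theta^*$. The backward increment $n$ is orthogonal to $e$, because $e$ is a function of $X_{i+1}$. Hence
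\[
 (\theta^*-e,\theta^*)=(a,e)+(a+n,\theta^*-e)-(k,\theta^*).
\]
Twice the left-hand side equals $\norm{\theta^*}^2-\norm e^2+D$. Young's inequality leads to
\begin{equation}\label{eq:energy}
 \norm{\theta^*+k}^2+\tfrac12D\le\norm e^2+2\norm a\norm e+4\varrho .
\end{equation}
Next, $\sqrt h\,\zeta^*\cdot\xi$ and $R-p$ are the components of $e-\theta^*+a+m+n-k$ in $H$ and $H^\perp$. Since $\eps\le\frac18$, it follows that
\begin{equation}\label{eq:rest}
 h\norm{\zeta^*}^2\le2D+8\varrho,\qquad\eps\norm R^2\le\tfrac14D+C\varrho,
\end{equation}
with an absolute constant $C$.

\step3 We estimate $\Theta$. Taking the two components of~\eqref{eq:erreq} and using $h\le1$, we get
\[
 \Theta\le3h\norm{\theta^*}^2+3h\norm{\zeta^*}^2+6\norm\eta^2+24L^2h\,\Theta .
\]
If $48L^2h\le1$, the last term can be absorbed. We have $\norm{\theta^*}^2\le2\norm e^2+2D$, and $\EE_i\norm\eta^2\le\eps\norm R^2$ by (A2). With~\eqref{eq:rest} we arrive at
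\begin{equation}\label{eq:Theta}
 \EE_i\Theta\le C_1\big(h\norm e^2+D+\varrho\big),
\end{equation}
where $C_1$ is an absolute constant.

\step4 Let $\eta_V$ be the orthogonal projection of $\eta$ onto $V$. By (A2), \eqref{eq:energy} and~\eqref{eq:rest},
\begin{align*}
 \EE_i\norm{\theta^*+k+\eta_V}^2&\le\norm{\theta^*+k}^2+2\beta\norm{\theta^*+k}\norm R+\alpha\norm R^2\\
 &\le(1+h)\norm{\theta^*+k}^2+\eps\norm R^2\\
 &\le(1+h)\big(\norm e^2+2\norm a\norm e\big)-\tfrac14D+C\varrho .
\end{align*}
Set $\lambda:=1+64C_1L^2$ and assume $\lambda h\le1$. From~\eqref{eq:erreq} and Young's inequality,
\[
 \norm{\theta+k}^2\le(1+\lambda h)\norm{\theta^*+k+\eta_V}^2+8L^2\lambda^{-1}\Theta .
\]
Since $8L^2C_1/\lambda\le\frac18$, estimate~\eqref{eq:Theta} gives
\begin{equation}\label{eq:onestep}
 \EE_i\norm{\theta+k}^2+\tfrac18D\le(1+Ch)\norm e^2+C\norm a\norm e+C\varrho .
\end{equation}

\step5 We turn to the obstacle. With $\gamma:=v-\ell$ we have $e_i=\max\{\theta,-\gamma\}$. We claim that, pointwise,
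\[
 e_i^2\le(\theta+k)^2+2k\gamma^++(\gamma^-)^2 .
\]
This is trivial where $\ell=-\infty$. Elsewhere there are three cases.
\begin{itemize}
\item If $\theta\ge-\gamma$, then $e_i^2=\theta^2\le(\theta+k)^2-2k\theta\le(\theta+k)^2+2k\gamma^+$.
\item If $\theta<-\gamma$ and $\gamma\le k$, then $e_i^2=\gamma^2\le2k\gamma^++(\gamma^-)^2$.
\item If $\theta<-\gamma$ and $\gamma>k$, then $(\theta+k)^2\ge(\gamma-k)^2\ge e_i^2-2k\gamma$.
\end{itemize}
Thus $\norm{e_i}^2\le\norm{\theta+k}^2+q_i$.

\step6 Combining this with~\eqref{eq:onestep} and taking full expectations, we get
\[
 \EE\norm{e_i}^2+\tfrac18\EE D_i\le(1+Ch)\EE\norm{e_{i+1}}^2+C\norm{a_i}\big(\EE\norm{e_{i+1}}^2\big)^{1/2}+C\varrho_i+q_i .
\]
In particular, $E_*:=\max_i\EE\norm{e_i}^2$ is finite. Gronwall's lemma gives
\[
 E_*+\sum_i\EE D_i\lesssim\norm{e_N}^2+E_*^{1/2}\sum_i\norm{a_i}+\sum_i(\varrho_i+q_i),
\]
and the factor $E_*^{1/2}$ is removed by Young's inequality. Summing~\eqref{eq:Theta} over $i$ bounds $h\sum_i\EE\norm{\zeta_i}^2$ by the same quantities. Finally, we take the infimum over all splittings.
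\end{proof}

\subsection{Quasi-optimality}
Let $(\tilde Y_i,Z_i,Y_i)$ be the solution of~\eqref{eq:scheme} with exact projections and the full spaces $L^2(X_i)$ and $L^2(X_i)^q$. This is the usual time-discrete (reflected) BSDE. Its reflection increments and its orthogonal martingale increments are
\[
 k_i:=Y_i-\tilde Y_i,\qquad p_i:=Y_{i+1}+hf_i(\tilde Y_i,Z_i)-\tilde Y_i-\sqrt h\,Z_i\cdot\xi_i .
\]
The following estimate needs no regularity of the solution.

\begin{corollary}\label{cor:cea}
Under the assumptions of Theorem~\ref{thm:stab}, let $v_i\in V_i$ and $w_i\in W_i$ for $i<N$, let $v_N\in L^2(X_N)$, and put $\rho:=v-Y$. Then
\begin{align*}
 \err(Y,Z)^2&\lesssim\max_{i\le N}\norm{\rho_i}^2+[\Delta\rho]^2+h\sum_i\norm{w_i-Z_i}^2+\eps\sum_i\norm{p_i}^2\\
 &\qquad+\sum_i\big(\norm{k_i}^2+\E[k_i\rho_i^+]+\norm{(\ell_i-v_i)^+}^2\big).
\end{align*}
The constant depends only on $L$ and $T$. Without an obstacle, the second line vanishes.
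\end{corollary}

\begin{proof}
We have $p_i\perp H_i$. With $\chi:=w-Z$, the residual of $(v,w,k)$ satisfies
\[
 r_i-p_i=(\Delta\rho)_i+h\big(f_i(v_i,w_i)-f_i(\tilde Y_i,Z_i)\big)-\sqrt h\,\chi_i\cdot\xi_i .
\]
The second term has norm at most $Lh(\norm{\rho_i}+\norm{k_i}+\norm{\chi_i})$, and the third is a forward increment. On $\{k_i>0\}$ we have $Y_i=\ell_i$, so that $k_i(v_i-\ell_i)^+=k_i\rho_i^+$. Apply Theorem~\ref{thm:stab} and the triangle inequality.
\end{proof}

\subsection{Error estimate for diffusions}
We return to~\eqref{eq:model}, with $f_i=f(t_i,\cdot)$ and $\ell_i=-\infty$. In addition to (D) we assume the following.
\begin{itemize}
\item[(R)] The driver $f$ is uniformly Lipschitz in $(x,y,z)$ and uniformly $\frac12$-H\"older continuous in $t$. The solution $u$ is continuous and has bounded weak derivatives $\partial_tu$, $\nabla u$ and $\nabla^2u$.
\end{itemize}
By interpolation, $\nabla u$ is then $\frac12$-H\"older continuous in $t$. We write $u_i=u(t_i,\cdot)$ and $\mathfrak z_i=(\sigma^\top\nabla u)(t_i,\cdot)$, and we set
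\[
 \mathcal V:=\{v\in\mathcal X:\ v_i\in V_i\text{ for }i<N\},\qquad\mathcal E_Z:=h\sum_i\inf_{w\in W_i}\norm{\mathfrak z_i-w}^2 .
\]

\begin{theorem}\label{thm:pde}
Assume \textup{(D)}, \textup{(R)} and $h\le h_0$. Let $\hP_i=\Pi_i$, or let $\hP_i$ be given by~\eqref{eq:rule} with~\eqref{eq:sample} and~\eqref{eq:cases}. Then
\[
 \err(u,\mathfrak z)^2\le C\Big(h+\inf_{v\in\mathcal V}\enorm{u-v}^2+\mathcal E_Z\Big).
\]
The constant $C$ depends only on $d$, $T$ and the bounds in \textup{(D)} and \textup{(R)}.
\end{theorem}

\begin{proof}
\step1 Let $r_i^u:=u_{i+1}-u_i+hf_i(u_i,\mathfrak z_i)-\sqrt h\,\mathfrak z_i\cdot\xi_i$, and let $\LL_i$ be the operator $\LL$ with coefficients frozen at $(t_i,X_i)$. It\^o's formula applies to $u$ by mollification, because $\bar X_t$ has a density for $t>0$. Together with~\eqref{eq:model} it gives
\begin{align*}
 r_i^u&=\int_{t_i}^{t_{i+1}}\Big((\LL_i-\LL)u(t,\bar X_t)+f_i(u_i,\mathfrak z_i)-f(\cdot,\cdot,u,\sigma^\top\nabla u)(t,\bar X_t)\Big)\,dt\\
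 &\qquad+\int_{t_i}^{t_{i+1}}\big(\nabla u(t,\bar X_t)-\nabla u(t_i,X_i)\big)\cdot\sigma(t_i,X_i)\,dB_t .
\end{align*}
The first integral has norm $\lesssim h^{3/2}$. The second is a forward increment of norm $\lesssim h$. Hence $[r^u]^2\lesssim h$.

\step2 Let $v\in\mathcal V$, and let $w_i$ be the best approximation of $\mathfrak z_i$ in $W_i$. Put $\rho=v-u$ and $\chi=w-\mathfrak z$. The residual of $(v,w,0)$ is
\begin{equation}\label{eq:res}
 r_i=r_i^u+(\Delta\rho)_i+h\big(f_i(v_i,w_i)-f_i(u_i,\mathfrak z_i)\big)-\sqrt h\,\chi_i\cdot\xi_i .
\end{equation}
By Step~1 and Theorem~\ref{thm:LZ}, we have $[r]^2\lesssim h+\enorm\rho^2+\mathcal E_Z$. Theorem~\ref{thm:stab} with $p=0$ and the triangle inequality give the assertion.
\end{proof}

The Euler scheme has strong order $\frac12$, and $u$ and $\sigma^\top\nabla u$ are Lipschitz in $x$. The same bound therefore holds for the distance of $(y_i(X_i),z_i(X_i))$ from the solution of the continuous-time BSDE at the grid times. By~\eqref{eq:lip}, it stays bounded as $N\to\infty$ for fixed spaces of Lipschitz functions.

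To obtain rates, fix $s\ge1$ and $\Delta\in(0,\frac12]$. Let $R_\Delta$ be the smallest multiple of $\Delta$ above $(s+1)\log(1/\Delta)$. Let $V_i$ consist of the continuous piecewise polynomials of coordinate degree $s$ on the grid of width $\Delta$ in $[-R_\Delta,R_\Delta]^d$. We extend them to $\R^d$ by composition with the nearest-point projection onto the cube, and we take $W_i=V_i^d$.

\begin{corollary}\label{cor:rates}
In addition to the assumptions of Theorem~\ref{thm:pde}, suppose that $u$ has bounded derivatives in $(t,x)$ of orders $1,\dots,s+1$, and that $\sigma$ has bounded $x$-derivatives up to order $s$. Then
\[
 \err(u,\mathfrak z)^2\lesssim h+\Delta^{2s}
\]
without any relation between $h$ and $\Delta$. For fixed $\delta$ and the weights of Remark~\ref{rem:kappa}, the squared error $O(1/N)$ is attained with a total number of samples of order
\[
 N^{1+d/(2s)}(\log N)^{d+2}\quad\text{if }J=\lceil\log_9N\rceil,\qquad N^{3/2+d/(2s)}(\log N)^d\quad\text{if }J=0 .
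\]
\end{corollary}

\begin{proof}
Let $v(t,\cdot)$ be the Lagrange interpolant of $u(t,\cdot)$. Interpolation commutes with $\partial_t$. Inside the cube, $u-v$ and its first derivatives are $O(\Delta^s)$. Outside they are $O(1+|x|)$, and there $(1+|x|)e^{-|x|}\lesssim\Delta^s$. Hence $\enorm{u-v}\lesssim\Delta^s$ by~\eqref{eq:lip}. In the same way, $\mathcal E_Z\lesssim\Delta^{2s}$.

For $\Delta\simeq N^{-1/(2s)}$ we have $\kappa=2K\lesssim N^{d/(2s)}(\log N)^d$. The total number of samples is $N(J+1)M$, with $M$ given by~\eqref{eq:sample} and~\eqref{eq:cases}.
\end{proof}

\begin{remark}
For these spaces, the bound of~\cite[Theorem~2]{GLW} contains the term $\Delta^{2s+2}/h$, which diverges as $h\to0$. The calibration in~\cite[Section~4]{BM}, for the same order of smoothness and the same accuracy, uses $N^{3+d/(2s)}$ samples up to logarithms. Corollary~\ref{cor:rates} counts samples of $(X_i,\xi_i,X_{i+1})$ only. It does not count the linear algebra or the cost of drawing $X_i$ from the weighted law.
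\end{remark}

\section{Extension to optimal stopping}\label{sec:obstacle}
We now replace~\eqref{eq:model} by the obstacle problem
\begin{equation}\label{eq:obstacle}
 \mu:=-\big(\partial_tu+\LL u+f(t,x,u,\sigma^\top\nabla u)\big)\ge0,\qquad u\ge\ell,\qquad\mu\,(u-\ell)=0,
\end{equation}
with $u(T,\cdot)=g$. The scheme is~\eqref{eq:scheme} with $\ell_i=\ell(t_i,\cdot)$. For $W_i=\{0\}$ and $f=-cy$ with a constant $c\ge0$, it reduces to the Tsitsiklis--Van Roy recursion
\[
 \tilde y_i=(1+ch)^{-1}\hP_i\max\{\tilde y_{i+1},\ell_{i+1}\}.
\]
The relevant approximation error is one-sided. We set
\[
 \mathcal E_\ell:=\inf\Big\{\enorm{u-v}^2+\max_i\norm{u_i-v_i}:\ v\in\mathcal V,\ v_i\ge\ell_i\text{ for }i<N\Big\}.
\]

\begin{theorem}\label{thm:obstacle}
Let the assumptions of Theorem~\ref{thm:pde} hold with $u$ solving~\eqref{eq:obstacle} almost everywhere, and let $\ell$ have the regularity required of $u$ in \textup{(R)}. Then
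\[
 \err(u,\mathfrak z)^2\lesssim h+\mathcal E_\ell+\mathcal E_Z .
\]
If $f$ does not depend on $z$ and $W_i=\{0\}$, then
\[
 \max_{i\le N}\EE\norm{y_i-u_i}^2\lesssim h+\mathcal E_\ell+\eps .
\]
Here $\eps=0$ for exact projections, and otherwise $\eps$ is bounded as in Proposition~\ref{prop:sampling}.
\end{theorem}

\begin{proof}
By (R), we have $0\le\mu\lesssim1+|x|$. Put
\[
 I_i:=\int_{t_i}^{t_{i+1}}\mu(t,\bar X_t)\,dt,\qquad k_i:=\E[I_i\mid X_i].
\]
Then $\norm{k_i}\le\norm{I_i}\lesssim h$, so that $\sum_i\norm{k_i}^2\lesssim h$. The formula for $r_i^u$ in the proof of Theorem~\ref{thm:pde} acquires the additional term $-I_i$. Since $k_i-I_i$ is a forward increment of norm $\lesssim h$, we get $[r^u+k]^2\lesssim h$. The residual of $(v,w,k)$ is given by~\eqref{eq:res} with $r^u$ replaced by $r^u+k$.

It remains to bound $q_i$. Where $\mu(t,\bar X_t)>0$, the nonnegative function $(u-\ell)(t,\cdot)$ vanishes at $\bar X_t$, and so does its gradient. Hence $(u-\ell)(t_i,X_i)\lesssim h+|\bar X_t-X_i|^2$ on this event. For $v_i\ge\ell_i$ it follows that
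\[
 q_i=2\,\E[I_i(u_i-\ell_i)]+2\,\E[k_i(v_i-u_i)]\lesssim h^2+h\norm{u_i-v_i}.
\]
Theorem~\ref{thm:stab} with $p=0$ gives the first assertion.

For the second, take $w=0$ and $p_i:=\sqrt h\,\mathfrak z_i\cdot\xi_i$. This is the last term of~\eqref{eq:res}. It is orthogonal to $H_i=V_i$, and $\sum_i\norm{p_i}^2\lesssim1$. The driver term in~\eqref{eq:res} does not involve $\chi$. Thus $[r-p]^2\lesssim h+\enorm{u-v}^2$, and Theorem~\ref{thm:stab} applies again.
\end{proof}

\begin{remark}
Let $V_i$ be spanned by $\ell_i$ and the space of Corollary~\ref{cor:rates} with $s=1$, and let $\mathcal I$ be the corresponding interpolation operator. It preserves positivity, so $v=\ell+\mathcal I(u-\ell)$ satisfies $v\ge\ell$. By~\eqref{eq:lip}, we obtain $\mathcal E_\ell\lesssim\Delta^2\log(1/\Delta)+\varpi(\Delta)^2$ for all $N$, where $\varpi$ is the modulus of continuity of $\partial_t(u-\ell)$ in $x$. The logarithm comes from the region outside the cube. Payoffs with kinks are not covered by Theorem~\ref{thm:obstacle}. Corollary~\ref{cor:cea} applies to them, but we do not derive rates in that case.
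\end{remark}

\section{An example}\label{sec:example}
We show that the term $N\nu^2$ in Proposition~\ref{prop:sampling} reflects a real bias of plain least squares. Let the $X_i$ be uniform on $\{0,1\}$ and the $\xi_i$ uniform on $\{-1,1\}$, all independent. Take
\[
 g=0,\quad f_i(x)=x-\tfrac12,\quad\ell_i=-\infty,\quad V_i=\operatorname{span}\{1\},\quad W_i=\operatorname{span}\{x\},
\]
together with $\omega_i=1$ and $J=0$. Then $K=2$, $\kappa=5$ and $\tau=0$. The zero triple has the residual $p_i:=h(X_i-\frac12)\perp H_i$, and $\sum_i\norm{p_i}^2=Th/4$.

\begin{proposition}
There is $M_0$ such that, for all $N$ and all $M\ge M_0$,
\[
 \EE|y_0|^2\ge\frac{T^2}{16M^2}=\frac N{4M^2}\sum_i\norm{p_i}^2 .
\]
\end{proposition}

\begin{proof}
Consider one batch $(X^m,\xi^m)_{m=1}^M$. Put $M_1=\sum_mX^m$ and $Q=(\sum_mX^m\xi^m)^2/M_1$, with $Q=0$ if $M_1=0$. On a good batch, the normal equations show that the regression of $X$ on $(1,X\xi)$ has the intercept
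\[
 \iota=\frac{M_1-Q}{M-Q}\le\frac{M_1}M-\frac{Q(M-M_1)}{M^2}=:\frac12+\Lambda .
\]
We have $|\Lambda|\le1$. Given the $X^m$, the mean of $Q$ is $\mathbf 1_{\{M_1\ge1\}}$. Hence the unconditioned mean of $\Lambda$ is $-1/(2M)+2^{-M}/M$. By the left-hand side of~\eqref{eq:fail}, conditioning on a good batch changes this mean by at most $16e^{-M/3000}$. Thus $\EE\iota-\frac12\le-1/(4M)$ for large $M$. Since $y_i=y_{i+1}+h(\iota_i-\frac12)$, we obtain $\EE y_0\le-T/(4M)$.
\end{proof}

The exact solution of this example is $Y_i=h(X_i-\frac12)$, $Z_i=0$. A squared error of order $h$ therefore forces $M\gtrsim\sqrt N$ for plain least squares. With $J=\lceil\log_9N\rceil$, Theorem~\ref{thm:stab} gives this accuracy from $O(\log^2N)$ samples per step. The chain in this example is not an Euler chain, and we do not claim that $\sqrt N$ is necessary under assumption (D).

\end{document}
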